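\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\sX}{{\mathscr X}}
\newcommand{\sY}{{\mathscr Y}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\degrade}{\texttt{degrade}}

\begin{document}

\title{A short proof of the approximation bound\\ for constructing nonbinary polar codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gulcu, Ye and Barg proved that a channel with $q$ inputs can be degraded to $\mu$ outputs
with a loss of $O(\mu^{-1/(q-1)})$ in symmetric capacity, and used this to construct polar
codes of length $N$ in time $O(N\mu^2\log\mu)$. Kartowsky and Tal later obtained the optimal
order $\mu^{-2/(q-1)}$. We give a short elementary proof of the theorem in this stronger form.
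Output symbols are merged when the square roots of their posterior probabilities fall in the
same cell of a uniform grid. One quadratic inequality bounds the loss in a cell, and the cells
are counted by noting that one probability vector cannot exceed another in every coordinate.
The loss is at most $9q\mu^{-2/(q-1)}$ nats for every $\mu\ge1$, and the code construction
takes $O(N\mu^2)$ operations. The same two facts give the optimal order for greedy merging of
pairs.
\end{abstract}

\noindent{\bfseries\itshape Index terms:} Channel degrading, Quantization, Greedy symbol
merging, Polar codes.

\section{Introduction}

To construct one of Ar{\i}kan's polar codes \cite{arikan} of length $N=2^n$, one has to rank
$N$ subchannels whose output alphabets are exponentially large in $N$. Tal and Vardy
\cite{TV} made this feasible for binary inputs by degrading the channel to at most $\mu$
outputs after every polarization step. The resulting loss of rate was estimated by Pedarsani
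et al.\ \cite{PHTT}.

For inputs of size $q$, Tal, Sharov and Vardy \cite{TSV} sorted the output symbols into bins
adapted to the function $-p\ln p$ and obtained a loss of $O(\mu^{-1/q})$. A finer count of
these bins, due to Pereg and Tal \cite{PT}, improves the exponent to $1/(q-1)$. Gulcu, Ye and
Barg \cite{GYB} merged the symbols a pair at a time. Their main result
\cite[Prop.~3]{GYB} bounds the loss of one degrading operation by $O(\mu^{-1/(q-1)})$, and the
average loss over the subchannels by $n\,O(\mu^{-1/(q-1)})$. The complexity they state is
$O(N\mu^2\log\mu)$. The proof packs $\ell_1$-balls in a simplex.

Tal \cite{Tal} showed that some channels force a loss of $\Omega(\mu^{-2/(q-1)})$, and
Kartowsky and Tal \cite{KT} proved that greedy merging attains this order. They combine two
estimates of the loss into a distance that is not a metric, and then run a weighted packing
argument. Bhatt et al.\ \cite{BNOP} reached the same order by reducing the problem to $q-1$
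binary ones. Ordentlich and Tal \cite{OT} showed that this reduction runs in nearly linear
time, and shortened the packing argument for the binary case on which it rests. Another route
goes through coverings of the simplex in relative entropy \cite{Tang}, \cite[Remark~12]{ATP}.
It gives a better dependence on $q$ than we aim for here.

In this paper we prove the theorem of \cite{GYB}, with the optimal exponent, from two lemmas of
a few lines each. The result is known up to constants and a logarithmic factor in the running
time; our contribution is the proof. It computes no volumes, treats small and large
probabilities alike, and makes no reduction to binary inputs. Beyond the basic properties of
mutual information, it uses only $\ln t\le t-1$ and the inequality of arithmetic and geometric
means.

The ingredients have precedents. Binning of posteriors is used in \cite{TSV,PT,GX}. Square
roots of probabilities enter the volume computation of \cite{KT}, and the square-root grid is
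one of the power companders that Adler, Tang and Polyanskiy \cite{ATP} consider for
quantizing distributions. The moment estimate in Lemma~\ref{lem:loss} is the classical one of
Shisha and Mond \cite{SM}; see also \cite{BD}. Lemma~\ref{lem:count} is the usual count of a
weak antichain along diagonals, as described in \cite[Sect.~1]{EMPR}. The passage from one
degrading step to $n$ steps is the standard one \cite{PHTT,GX}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} contains the whole
proof of the main theorem. The next two sections are supplements. Section~\ref{sec:greedy}
extends the estimate to greedy merging, and Section~\ref{sec:cyclic} gives a short proof of
the lossless reduction of \cite{GYB}.

\section{Preliminaries on Polarization and Merging}\label{sec:prelim}

Let $W:\sX\to\sY$ be a discrete memoryless channel with $\sX=\{0,\dots,q-1\}$, $q\ge2$, and
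finite $\sY$. Let $X$ be a uniform input and $Y$ the corresponding output, and write
$I(W)=I(X;Y)$ and $P(x|y)=\Pr(X=x\mid Y=y)$. Outputs of probability zero are discarded.
Information is measured in nats, and terms of the form $0\ln(\cdot)$ are zero.

We say that $T$ is obtained from $W$ by \emph{merging} if its output is $Z=g(Y)$ for some map
$g$. Such a channel is degraded with respect to $W$, so $I(T)\le I(W)$. For a nonempty set
$A\subseteq\sY$ put
\[
 m_x=\E[P(x|Y)\mid Y\in A],\qquad
 \Delta(A)=P_Y(A)\sum_{x\in\sX}\E\Big[P(x|Y)\ln\frac{P(x|Y)}{m_x}\;\Big|\;Y\in A\Big].
\]
Since $m_x=\Pr(X=x\mid Y\in A)$, we have
\begin{equation}\label{eq:loss}
 I(W)-I(T)=H(X|Z)-H(X|Y)=\sum_A\Delta(A),
\end{equation}
where $A$ runs over the nonempty level sets of $g$, which we call \emph{bins}. A bin with a
single symbol contributes zero.

To define the polarizing transform, fix any bijection $(u_1,u_2)\mapsto(x_1,x_2)$ of $\sX^2$.
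An example is $(x_1,x_2)=(u_1+u_2,u_2)$ modulo $q$, and the other transforms used in
\cite{GYB} are also of this kind. Let $U_1,U_2$ be independent and uniform, and send their
image $(X_1,X_2)$ through two independent copies of $W$, with outputs $Y_1,Y_2$. Then $W^-$ is
the channel $U_1\to(Y_1,Y_2)$ and $W^+$ is the channel $U_2\to(Y_1,Y_2,U_1)$. Iterating gives
the $N=2^n$ subchannels $W^s$, $s\in\{-,+\}^n$. The inputs $X_1,X_2$ are again independent and
uniform, so by the chain rule
\begin{equation}\label{eq:chain}
 I(W^-)+I(W^+)=I(U_1,U_2;Y_1,Y_2)=2I(W).
\end{equation}
If $T$ is obtained from $W$ by merging with a map $g$, then $T^\pm$ is obtained from $W^\pm$
by merging: apply $g$ to $Y_1$ and to $Y_2$.

\section{Channel Degradation and the Construction Algorithm}\label{sec:main}

We use the scheme of \cite{TV} and \cite[Algorithm~1]{GYB}, written here for all the
subchannels at once.

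\begin{algorithm}[H]
\caption{Approximation of the subchannels}\label{alg}
\textbf{input:} channel $W$, bound $\mu$ on the number of outputs, length $N=2^n$.

\textbf{output:} channels $T_s$, $s\in\{-,+\}^n$.
\begin{algorithmic}
\State $T_\varnothing\gets\degrade(W,\mu)$
\For{$j=0,\dots,n-1$ and $s\in\{-,+\}^j$}
 \State $T_{s-}\gets\degrade(T_s^-,\mu)$, \quad $T_{s+}\gets\degrade(T_s^+,\mu)$
\EndFor
\end{algorithmic}
\end{algorithm}

It remains to choose the function \degrade. The first lemma shows that a bin loses little
if the square roots of the posteriors vary little in it.

\begin{lemma}\label{lem:loss}
Let $a_x$ and $b_x$ be the least and the greatest value of $\sqrt{P(x|y)}$ over $y\in A$. Then
\[
 \Delta(A)\le P_Y(A)\sum_{x\in\sX}(b_x-a_x)^2 .
\]
\end{lemma}

\begin{proof}
Fix $x$, drop it from the subscripts, and condition on $Y\in A$. Let $V=P(x|Y)$, so that
$\E V=m$. If $m=0$, then $V=0$ and the term of $\Delta(A)$ indexed by $x$ vanishes. Otherwise,
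averaging $(V-a^2)(b^2-V)\ge0$ gives $\E V^2\le(a^2+b^2)m-a^2b^2$. Using $\ln t\le t-1$, we get
\[
 \E\Big[V\ln\frac Vm\Big]\;\le\;\frac{\E V^2}{m}-m
 \;\le\; a^2+b^2-\Big(m+\frac{a^2b^2}{m}\Big)\;\le\; a^2+b^2-2ab=(b-a)^2. \qedhere
\]
\end{proof}

Accordingly, for an integer $K\ge1$ we round the square roots to a uniform grid, and label each
output by the differences of the rounded values:
\begin{equation}\label{eq:g}
 k_x(y)=\min\big\{\lfloor K\sqrt{P(x|y)}\rfloor,\;K-1\big\},\qquad
 g(y)=\big(k_x(y)-k_0(y)\big)_{x=1}^{q-1}.
\end{equation}

\begin{lemma}\label{lem:count}
The map $g$ has at most $(2K-1)^{q-1}$ bins, and $b_x-a_x\le1/K$ in every bin and for every $x$.
\end{lemma}

\begin{proof}
Each coordinate of $g$ is an integer of absolute value at most $K-1$, which gives the count.
If $g(y)=g(y')$, then $c=k_x(y)-k_x(y')$ does not depend on $x$. If $c>0$, then
$P(x|y)>P(x|y')$ for all $x$, which is impossible because both vectors sum to one. By symmetry
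$c<0$ is impossible too. Hence $k_x(y)=k_x(y')$, and $\sqrt{P(x|y)}$ and $\sqrt{P(x|y')}$ both
lie in the interval $[k_x(y)/K,(k_x(y)+1)/K]$.
\end{proof}

For real $\mu\ge1$, let $\degrade(W,\mu)$ be the channel with output $g(Y)$, where
\begin{equation}\label{eq:K}
 K=\Big\lfloor\frac{\mu^{1/(q-1)}+1}{2}\Big\rfloor,\qquad\text{so that}\qquad
 2K-1\le\mu^{1/(q-1)}<2K+1\le3K .
\end{equation}

\begin{theorem}\label{thm:main}
Let $W$ be a channel with $q$ inputs, let $\mu\ge1$, and put
$\epsilon(\mu)=9q\,\mu^{-2/(q-1)}$.\\
(a) The channel $T=\degrade(W,\mu)$ has at most $\mu$ outputs, and
\[
 0\le I(W)-I(T)\le\epsilon(\mu).
\]
(b) Each channel $T_s$ returned by Algorithm~\ref{alg} is degraded with respect to $W^s$, and
\[
 0\le\frac1N\sum_{s\in\{-,+\}^n}\big(I(W^s)-I(T_s)\big)\le(n+1)\,\epsilon(\mu).
\]
(c) Algorithm~\ref{alg} takes $O(q|\sY|+q^2N\mu^2)$ operations on real numbers.
\end{theorem}

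\begin{proof}
(a) By Lemma~\ref{lem:count} and \eqref{eq:K} there are at most $\mu$ bins. By
Lemmas~\ref{lem:loss} and~\ref{lem:count}, every bin $A$ satisfies
\begin{equation}\label{eq:bin}
 \Delta(A)\le\frac q{K^2}\,P_Y(A)\le\epsilon(\mu)\,P_Y(A).
\end{equation}
Sum over the bins and use \eqref{eq:loss}.

(b) The transforms preserve merging, so by induction $T_s$ is obtained from $W^s$ by merging.
This gives the first claim and the lower bound. By \eqref{eq:chain}, a polarization step does
not change the average symmetric capacity of a family of channels. By (a), each of the $n+1$
rounds of degrading lowers this average by at most $\epsilon(\mu)$. So the average of $I(T_s)$
is at least $I(W)-(n+1)\epsilon(\mu)$, while the average of $I(W^s)$ equals $I(W)$.

(c) To degrade a channel with $M$ outputs, compute the label of each output and add its $q$
transition probabilities to the corresponding entry of an array of size at most $\mu$. This
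takes $O(q(M+\mu))$ operations. After the first call the algorithm forms $2N-2$ channels
$T_s^\pm$. Each has at most $q\mu^2$ outputs and is computed in $O(q^2\mu^2)$ operations.
\end{proof}

Since $\mu^{-2/(q-1)}\le\mu^{-1/(q-1)}$ and $n+1\le2n$ for $n\ge1$, parts (a) and (b) contain
\cite[Prop.~3]{GYB}. In (c), square roots and rounding count as operations. One can instead
find $k_x(y)$ by binary search among the thresholds $(k/K)^2$. For fixed $q$, the cost after
the first call is then $O(N\mu^2\log\mu)$, as in \cite{GYB}.

\begin{remark}
For the original exponent $1/(q-1)$, even Lemma~\ref{lem:loss} can be skipped. Omit the square
root in \eqref{eq:g}. The proof of Lemma~\ref{lem:count} then shows that $P(x|y)$ varies by at
most $1/K$ in a bin, so it is within $1/K$ of its average $P(x|z)=\Pr(X=x\mid Z=z)$ over that
bin. Therefore
\[
 I(W)-I(T)=\E\ln\frac{P(X|Y)}{P(X|Z)}\le\E\,\frac{P(X|Y)-P(X|Z)}{P(X|Z)}
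 \le\frac1K\,\E\,\frac1{P(X|Z)}\le\frac qK\le3q\,\mu^{-1/(q-1)}.
\]
\end{remark}

\begin{remark}
The exponent in (a) cannot be improved \cite[Thm.~2]{Tal}. The proof of (a) does not use the
uniformity of $X$, so it bounds the loss of mutual information for any input distribution.
\end{remark}

\section{Greedy Mass Merging}\label{sec:greedy}

Greedy mass merging repeatedly merges the pair of outputs that causes the smallest loss, until
at most $\mu$ outputs remain. This is the rule studied in \cite{GYB,KT}. The bins of
Section~\ref{sec:main} supply a good pair at every step, and so replace the packing arguments
of those papers. The final summation below is the same as theirs.

\begin{proposition}\label{prop:greedy}
For every integer $\mu\ge1$, greedy mass merging loses at most $36q^2\mu^{-2/(q-1)}$. If it is
used as the function \degrade, Theorem~\ref{thm:main}(b) holds with this quantity in place of
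$\epsilon(\mu)$.
\end{proposition}

\begin{proof}
Suppose that the current channel has $M\ge2$ outputs, and form its bins for the parameter
$M/2$. Pair off the symbols inside each bin. At most one symbol per bin is left over, so we get
at least $M/4$ disjoint pairs, and one of them, $A$, has $P_Y(A)\le4/M$. Since $A$ lies within a
bin, \eqref{eq:bin} holds for it as well. With $\gamma=2/(q-1)$, the greedy step therefore
loses at most
\[
 \Delta(A)\le\frac4M\,\epsilon(M/2)=36q\,2^\gamma M^{-1-\gamma}.
\]
Now $\sum_{M>\mu}M^{-1-\gamma}\le\mu^{-\gamma}/\gamma$. Also $2^\gamma/\gamma\le q$, with
equality for $q=2$, and because $2^\gamma\le2$ for $q\ge3$. This proves the first claim. The
proof of Theorem~\ref{thm:main}(b) applies unchanged and gives the second.
\end{proof}

\begin{remark}
For large $q$, the constant obtained in \cite{KT} for the same rule is about $16\pi e\,q^3$.
Proposition~\ref{prop:greedy} concerns the loss only; the running time in
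Theorem~\ref{thm:main}(c) is that of the binning rule.
\end{remark}

\section{Lossless Alphabet Reduction}\label{sec:cyclic}

For the modulo-$q$ transform, \cite[Prop.~4]{GYB} shows that outputs whose posteriors are
cyclic shifts of each other can be identified at no cost. The main theorem does not depend on
this fact. We include it because the computation in \cite{GYB} can be condensed to one
identity.

Write $[\alpha]$ for the orbit of a probability vector $\alpha$ on ${\mathbb Z}_q$ under cyclic
shifts. Call two joint distributions of $(X,Y)$ \emph{equivalent} if they give the same law to
$[P(\cdot|Y)]$. Equivalent distributions have the same $H(X|Y)$. To transform a joint
distribution, take independent copies $(X_1,Y_1)$ and $(X_2,Y_2)$, put $U_1=X_1-X_2$ and
$U_2=X_2$, and pair the inputs with the outputs as in Section~\ref{sec:prelim}.

\begin{proposition}
If two distributions are equivalent, then so are their transforms by any $s\in\{-,+\}^n$.
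\end{proposition}

\begin{proof}
It is enough to treat one step. Given $Y_1,Y_2$ with posteriors $\alpha,\beta$, the law of
$(U_1,U_2)$ is the array $J(u_1,u_2)=\alpha(u_1+u_2)\beta(u_2)$. The posterior after a `$-$'
step is the vector of row sums of $J$. The posterior after a `$+$' step is a normalized row of
$J$, chosen with probability equal to its sum. Shifting $\alpha$ by $a$ and $\beta$ by $b$
replaces the array by
\[
 \alpha(u_1+u_2+a)\,\beta(u_2+b)=J(u_1+a-b,\;u_2+b),
\]
which shifts the order of the rows and shifts each row. In both cases, then, the conditional law
of the new orbit depends only on $[\alpha]$ and $[\beta]$, and these are independent copies of
$[P(\cdot|Y)]$.
\end{proof}

\section{Conclusion}

The approximation guarantee for nonbinary polar code construction follows from two facts.
Merging outputs costs at most the squared spread of the square roots of their posteriors, and
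the posteriors occupy only $O(K^{q-1})$ cells of a grid of step $1/K$. Together they give the
optimal power of $\mu$, both for a one-pass binning rule and for greedy merging.

\end{document}
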